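\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\co}{\colon\thinspace}
\newcommand{\Ar}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The number of topological arbiters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Krushkal constructed uncountably many topological arbiters on the $4$-ball, and asked whether this can be done on ${\mathbb C}P^2$. We show that for every $n\geq 2$ the values of an arbiter on $D^{2n}$ can be prescribed at will on an infinite sequence of submanifolds, all of which are included in one submanifold by homology equivalences. The same holds for ${\mathbb C}P^2$, and for every closed connected manifold of dimension at least $4$ with non-zero signature or odd Euler characteristic.

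In dimensions $5$ and higher we find the number of arbiters on every closed connected manifold. It is either zero or the continuum, and the intersection form with local coefficients decides which.
\end{abstract}

\maketitle

\section{Introduction.}

Let $W$ be a closed connected smooth manifold. By a \emph{submanifold} we mean a compact smooth submanifold $M$ of codimension zero, and $M^*$ denotes the closure of its complement. The following notion comes from Freedman's work on percolation \cite{F} and was developed by Freedman and Krushkal \cite{FK}.

\begin{definition}\label{def:arbiter}
A \emph{topological arbiter} on $W$ assigns a value $\Ar(M)\in\{0,1\}$ to each connected submanifold $M$, in such a way that

(1) ambiently isotopic submanifolds have the same value,

(2) $\Ar(M)\leq\Ar(M')$ whenever $M\subset M'$,

(3) $\Ar(M)+\Ar(M^*)=1$ whenever both terms are defined.
\end{definition}

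For example, a field $F$ gives an arbiter $\Ar_F$ on ${\mathbb C}P^2$, equal to $1$ on the submanifolds that carry $H_2({\mathbb C}P^2;F)$. It is shown in \cite{FK} that ${\mathbb R}P^2$ has exactly one arbiter and that an open book has none. There are also \emph{local} arbiters, defined on submanifolds of $D^{2n}$ attached along a standard $(n-1)$-sphere in the boundary; see definition \ref{def:local}.

The main theorem of \cite{FK} is that $D^4$ has uncountably many local arbiters. Its proof uses Milnor groups and the Bing cells of \cite{K}, which are special to dimension $4$. For $n>2$, \cite{FK} constructs particular arbiters on $D^{2n}$ from squares in stable homotopy. Whether ${\mathbb C}P^2$ has uncountably many arbiters is left open in \cite[\S 2.10]{FK}, and the problem of classifying arbiters is raised in \cite{K}. We know of no later progress on these questions.

Our results use a broad notion of an arbiter that comes from homology. Call an inclusion $M\subset M'$ of submanifolds a \emph{homology equivalence} if it induces an isomorphism on homology with coefficients in every local system on the ambient manifold. Call an arbiter \emph{homological} if $\Ar(M)=\Ar(M')$ for all such inclusions. A homology equivalence induces isomorphisms on all generalized homology theories, on cohomology rings, and on the lower central quotients of $\pi_1$ \cite{St1}. So a non-homological arbiter sees something that all of these invariants miss.

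\begin{theorem}\label{thm:local}
For every $n\geq 2$ there are submanifolds $B,B_1,B_2,\ldots$ of $D^{2n}$, with each $B_j\subset B$ a homology equivalence, such that every function $\{B_1,B_2,\ldots\}\to\{0,1\}$ extends to a local arbiter. In particular $D^{2n}$ has $2^{\aleph_0}$ non-homological local arbiters.
\end{theorem}

The $B_j$ here and below are pairwise distinct. There are only countably many isotopy classes of submanifolds, so $2^{\aleph_0}$ is the largest possible number of arbiters. The theorem is stronger than that of \cite{FK} already for $n=2$: the arbiters there correspond to cuts in a linearly ordered family of submanifolds, whose members are told apart by nilpotent invariants.

\begin{theorem}\label{thm:closed}
Let $W$ have dimension $2n\geq4$, and suppose $H^n(W;L)\neq0$ for some local system $L$. If $W$ has an arbiter, then the conclusion of theorem \ref{thm:local} holds for arbiters on $W$.
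\end{theorem}

It remains to decide which manifolds have an arbiter. Let $\pi=\pi_1W$, and identify local systems with $\Z[\pi]$-modules. For $u\in H^n(W;L)$ and $u'\in H^n(W;L')$, write $u\perp u'$ if $u\smile u'=0$ in $H^{2n}(W;L\otimes L')$.

\begin{definition}\label{def:lagr}
A \emph{Lagrangian class} is a class $u\in H^n(W;L)$, where $L$ is a finitely presented $\Z[\pi]$-module, such that for all $L'$ and all $u'\in H^n(W;L')$,
$$u\perp u'\iff u'=\varphi_*u\ \text{ for some homomorphism }\varphi\co L\to L'.$$
\end{definition}

\begin{theorem}\label{thm:exist}
Let $W$ have dimension $2n\geq4$. If $W$ has no Lagrangian class, then it has $2^{\aleph_0}$ non-homological arbiters. If $W$ has a Lagrangian class and $n\geq3$, then it has no arbiter.
\end{theorem}

\begin{corollary}\label{cor}
Let $W$ be a closed connected manifold of dimension at least $3$.

(1) If $W$ has odd Euler characteristic, or is oriented with non-zero signature, then it has $2^{\aleph_0}$ non-homological arbiters. This applies to ${\mathbb C}P^2$, and to ${\mathbb R}P^{2n}$ for $n\geq2$.

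(2) The number of arbiters on $W$ is $0$ or $2^{\aleph_0}$, except possibly when $\dim W=4$, $\pi_1W$ is free and $\pi_2W=0$.

(3) If $\dim W\neq 4$, this number depends only on the homotopy type of $W$. If in addition $W$ is simply connected, it is non-zero exactly when the signature is non-zero.
\end{corollary}

Section \ref{sec:indep} proves theorems \ref{thm:local} and \ref{thm:closed}. The submanifolds $B_j$ are obtained by adding many tubes to the cores of the middle-dimensional handles, and capping some of the tubes with acyclic $2$-complexes. Two non-embedding results are needed. The first, lemma \ref{lem:cup}, is a dimension count for cup products. It takes the place of the Milnor group, and it works in every even dimension and every ambient manifold. The second, lemma \ref{lem:rigid}, distinguishes the $B_j$ using finite quotients of their fundamental groups. Section \ref{sec:exist} proves theorem \ref{thm:exist} and the corollary.

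\section{Independent submanifolds.}\label{sec:indep}

We treat balls and closed manifolds together. A submanifold $M$ of $D^{2n}$ is required to meet $S^{2n-1}$ in a tubular neighborhood of a standard $(n-1)$-sphere, its \emph{attaching sphere}. This sphere is determined by $M$ up to isotopy, and inclusions are understood to preserve it. The complement $M^*$ is again such a submanifold, and the two attaching spheres form the Hopf link.

\begin{definition}[\cite{FK}]\label{def:local}
A \emph{local arbiter} is a $\{0,1\}$-valued function on the submanifolds of $D^{2n}$ satisfying (1)--(3) of definition \ref{def:arbiter}. The isotopies in (1) may move the boundary.
\end{definition}

Local arbiters exist. For a field $F$, let $\Ar_F(M)=1$ exactly when the attaching sphere vanishes in $H_{n-1}(M;F)$; axiom (3) is Alexander duality.

In either setting, write $M\leq M'$ if $M$ is ambiently isotopic to a submanifold contained in $M'$. Here connectedness is not required. This is a preorder, and it is reversed by $*$. The relation $M\leq M'^*$ says that $M$ can be isotoped off $M'$.

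\begin{definition}\label{def:indep}
A sequence $B_1,B_2,\ldots$ of connected submanifolds is \emph{independent} if

(1) $B_i\not\leq B_j^*$ for all $i,j$,

(2) $B_i^*\not\leq B_j$ for all $i,j$,

(3) $B_i\not\leq B_j$ for all $i\neq j$.
\end{definition}

The next lemma uses the extension procedure of \cite[\S 2.7]{FK}.

\begin{lemma}\label{lem:extend}
Suppose an arbiter $\Ar_0$ exists. Then every $\{0,1\}$-valued function on an independent sequence extends to an arbiter.
\end{lemma}

\begin{proof}
Let $C_j=B_j$ if the prescribed value on $B_j$ is $1$, and $C_j=B_j^*$ otherwise. Independence gives $C_i\not\leq C_j^*$ for all $i,j$. So we may define
$$\Ar(M)=\begin{cases}1&\text{if $C_j\leq M$ for some $j$,}\\ 0&\text{if $M\leq C_j^*$ for some $j$,}\\ \Ar_0(M)&\text{otherwise.}\end{cases}$$
This function is isotopy invariant and has the prescribed values. Passing to complements exchanges the first two cases and preserves the third, which gives axiom (3). Suppose $M\subset M'$, $\Ar(M)=1$ and $\Ar(M')=0$. The first case is inherited by larger submanifolds and the second by smaller ones, so $M$ and $M'$ both fall under the third. This contradicts axiom (2) for $\Ar_0$.
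\end{proof}

We will need duality for arbitrary local systems. For a submanifold $M$ of a closed $W^{2n}$, let $I(M)$ be the collection of all classes in the groups $H^n(W;L)$, for all $L$, that vanish on $M^*$. This is a twisted version of Gromov's ideal-valued measure \cite{G,DGPZ}. Equivalently, $I(M)$ consists of the Poincar\'e duals of the $n$-cycles in $M$. Clearly $M\leq M'$ implies $I(M)\subset I(M')$. Let $\Z^w$ be the orientation system.

\begin{lemma}\label{lem:dual}
(1) $I(M^*)=I(M)^\perp$.

(2) If $H^n(W;L)\neq0$ for some $L$, then there are a field $F$, local systems $L,L'$ of $F$-vector spaces, and classes $u\in H^n(W;L)$, $u'\in H^n(W;L')$ with $u\smile u'\neq0$ in $H^{2n}(W;L\otimes_FL')$.
\end{lemma}

\begin{proof}
(1) The product of a class vanishing on $M$ and a class vanishing on $M^*$ is zero. For the converse, put $L^\dagger=\Hom(L,\Q/\Z)\otimes\Z^w$. By Poincar\'e--Lefschetz duality the cup product gives
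$$H^n(W,M^*;L^\dagger)\cong H_n(M;\Hom(L,\Q/\Z))\cong\Hom(H^n(M;L),\Q/\Z).$$
So a class that is non-zero on $M$ has non-zero product with a member of $I(M)$.

(2) Suppose $H^n(W;-)$ vanishes on all systems of vector spaces over prime fields. By exact sequences and direct limits it vanishes on torsion systems, and hence on divisible ones. If $L$ is torsion free then $L^\dagger$ is divisible, so $H^n(W;L)=0$ by the isomorphism above with $M=W$. Thus $H^n(W;-)$ vanishes on all systems, contrary to the hypothesis. So there is a class $u\neq0$ with coefficients in a system $L$ of $F$-vector spaces. Duality over $F$ gives $u'$, with $L'=\Hom_F(L,F)\otimes\Z^w$.
\end{proof}

\subsection{Model decompositions.}\label{sec:model}

We begin with the complexes that will serve as caps.

\begin{lemma}\label{lem:groups}
There are acyclic presentation complexes $X_1,X_2,\ldots$, each with two generators $x,y$ and two relators, and homomorphisms $\theta_j\co\pi_1X_j\to Q_j$ to finite groups, such that $\theta_j(x)$ has order at least $4$ and every homomorphism $\pi_1X_i\to Q_j$ with $i\neq j$ is trivial.
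\end{lemma}

\begin{proof}
For a prime $p\geq5$ let
$$G_p=\langle\, x,y\mid x^p=y^{p+2},\ x^p=(xy)^{(p+1)/2}\,\rangle.$$
The matrix of exponent sums has determinant $p(p+2)-(p+1)^2=-1$, so the presentation complex is acyclic. Consider a homomorphism from $G_p$ to a finite group of order prime to $p$. The image of $x$ is a power of the image of the central element $x^p$. So the image of $G_p$ is abelian, and therefore trivial.

Let $\ell\equiv1$ mod $p(p+1)(p+2)$ be a prime, and take $\alpha,\beta,\gamma\in{\mathbb F}_\ell^\times$ of orders $p$, $p+2$, $(p+1)/2$. Send
$$x\mapsto\begin{pmatrix}\alpha&1\\0&\alpha^{-1}\end{pmatrix},\qquad y\mapsto\begin{pmatrix}\beta&0\\t&\beta^{-1}\end{pmatrix},$$
choosing $t$ so that the product has trace $\gamma+\gamma^{-1}$. The two matrices and their product each have distinct eigenvalues, so their orders are $p$, $p+2$, $(p+1)/2$. This defines a homomorphism $G_p\to SL_2({\mathbb F}_\ell)$.

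Now choose primes $p_j,\ell_j$ inductively by Dirichlet's theorem, and set $Q_j=SL_2({\mathbb F}_{\ell_j})$. Take $p_j\geq5$ with $p_j>|Q_i|$ and $p_j\equiv1$ mod $p_i$ for all $i<j$. Then $p_j(p_j+1)(p_j+2)$ is prime to these $p_i$. So we can take $\ell_j\equiv1$ mod $p_j(p_j+1)(p_j+2)$ with $\ell_j\equiv2$ mod $p_i$ for all $i<j$. The order $|Q_j|=\ell_j(\ell_j^2-1)$ is $6$ mod $p_i$ if $i<j$, and is less than $p_i$ if $i>j$. Let $X_j$ be the presentation complex of $G_{p_j}$.
\end{proof}

A $2$-handle $H=D^2\times D^{2n-2}$, $n\geq 2$, contains a thickening of $X_j$ that includes the attaching region, with $x$ as the attaching circle. To see this, view $H$ as a collar on its attaching region together with a $2$-handle that kills $x$. Introduce a cancelling pair consisting of a $1$-handle $y$ and a $2$-handle that kills $y$, and then two cancelling pairs of $2$- and $3$-handles. Slide the last two $2$-handles over the first two until their attaching circles spell the relators of $X_j$. The collar, the $1$-handle and these two $2$-handles form the thickening $H_j\subset H$.

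Fix positive integers $r,k$, to be specified below. Add $r+k$ unknotted, unlinked tubes to the disk $D^n\times0$ inside $D^n\times D^1\subset D^n\times D^n$. The result is a manifold
$$P\cong D^n\,\#\,(r+k)(S^1\times S^{n-1}).$$
The circles $c_1,\ldots,c_k$ that run once over the last $k$ tubes bound disjoint embedded disks with interiors missing $P$. Let $N\subset D^n\times D^n$ be a thin tubular neighborhood of $P$, together with the $k$ $2$-handles that these disks define. Let $N_j\subset N$ be obtained by replacing each of the $2$-handles by $H_j$. Since $X_j$ is acyclic, $N_j\subset N$ is a homology equivalence.

For $n=2$, $r=1$, $k=0$, the pair $N,N^*$ is the basic decomposition of \cite{FL,FK}: a punctured torus on one side and a Bing doubled $2$-handle on the other.

\emph{In the local case} set $B=N$ and $B_j=N_j$, and let $K=S^n$, with two cells.

\emph{In the closed case} take a handle decomposition of $W$, ordered by index, and let $K$ be the $n$-skeleton of the associated CW complex. Let $B$ be the union of the handles of index less than $n$ and a copy of $N$ in each $n$-handle. Define $B_j$ in the same way using $N_j$. It is connected. Local systems on $W$ are trivial on each handle, so $B_j\subset B$ is a homology equivalence by excision.

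To describe the spines, let $\Sigma$ be the connected sum of $k$ copies of $S^1\times S^{n-1}$. Form $\Sigma_j$ by gluing $k$ copies of $X_j$ to $\Sigma$, the loop $x$ of the $s$-th copy being identified with $c_s$. In each $n$-cell of $K$, replace $r$ disjoint disks by punctured copies of $S^1\times S^{n-1}$, and call the result $K_0$. Replace one more disk in each $n$-cell by a punctured copy of $\Sigma_j$, and call the result $K_j$. Let
$$\rho\co K_j\longrightarrow K$$
send each inserted piece into the disk that it replaces, and be the identity elsewhere. In the closed case $B_j\simeq K_j$, and the inclusion of $B_j$ in $W$ corresponds to $\rho$. In the local case $K_j$ is homotopy equivalent to $B_j$ with its attaching sphere collapsed to a point.

Collapsing each copy of $X_j$ to a point gives a map
\begin{equation}\label{eq:collapse}
K_j\longrightarrow\overline K\simeq K_0\vee\textstyle\bigvee S^{n-1}.
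\end{equation}
Indeed, a punctured $S^1\times S^{n-1}$ with a circle $S^1\times\mathrm{pt}$ collapsed is homotopy equivalent to $S^{n-1}$, and its boundary sphere is null-homotopic. A local system that is trivial on each copy of $X_j$ descends to $\overline K$, and \eqref{eq:collapse} is then an isomorphism on homology and cohomology. In the same way, $\Sigma_j$ has the homology of $S^n\vee\bigvee S^{n-1}$. It follows that for every local system $L$ on $K$,
\begin{equation}\label{eq:top}
\rho_*\co H_n(K_j;\rho^*L)\longrightarrow H_n(K;L)\quad\text{is an isomorphism.}
\end{equation}
To check this, let $C$ be the complement of the open disks in $K$. Then $H_n(C;L)=0$, and $\rho$ identifies $H_n(K_j,C;\rho^*L)$ with $H_n(K,C;L)$. Both sides of \eqref{eq:top} are the kernel of the boundary map from this group to $H_{n-1}(C;L)$.

Finally we choose the constants. In the local case let $F=\Q$ and $r=9$. In the closed case assume the hypothesis on $H^n$ in theorem \ref{thm:closed}, take $F$ from lemma \ref{lem:dual} (2), and let
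$$r=3(b_1+m)+b_2+1,$$
where $b_s=\dim H^s(W;F)$ and $m\geq1$ is the number of $n$-cells of $K$. In both cases suppose that $\pi_1K_0$ is generated by $d$ elements, and let $k=2d+3$.

\begin{proposition}\label{prop}
In both cases the sequence $B_1,B_2,\ldots$ satisfies conditions (1), (2) and (3) of definition \ref{def:indep}.
\end{proposition}

We deduce the theorems before proving the proposition.

\subsection{Proof of theorems \ref{thm:local} and \ref{thm:closed}.}

An arbiter $\Ar_0$ exists: it is $\Ar_\Q$ in the local case, and is given in the closed case. By proposition \ref{prop} and lemma \ref{lem:extend}, every $\{0,1\}$-valued function on the $B_j$ extends to an arbiter. A homological arbiter has $\Ar(B_j)=\Ar(B)$ for all $j$. So the extensions of the $2^{\aleph_0}$ non-constant functions are all non-homological. \qed

\subsection{Proof of part (1) of proposition \ref{prop}.}

In the local case the attaching sphere of $B_i$ bounds $P$. So $\Ar_\Q(B_i)=1$ and $\Ar_\Q(B_j^*)=0$, which rules out $B_i\leq B_j^*$.

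In the closed case \eqref{eq:top} shows that $H_n(B_i;L)\to H_n(W;L)$ is onto for all $L$. Hence $I(B_i)=I(W)$ contains every class. By lemma \ref{lem:dual}, $I(B_j^*)=I(W)^\perp=I(\varnothing)$ contains only zero classes. Since a non-zero class exists, $B_i\not\leq B_j^*$. \qed

\subsection{Proof of part (2) of proposition \ref{prop}.}

From here to the end of the section, local systems consist of $F$-vector spaces, tensor products are over $F$, and omitted coefficients are $F$. Call a class $u\in H^n(Y;L)$ \emph{$r$-divisible} if there is an $r$-dimensional subspace $V\subset H^1(Y)$ such that
$$u\in a\smile H^{n-1}(Y;L)\quad\text{for every non-zero }a\in V.$$

\begin{lemma}\label{lem:div}
Every class in the image of $\rho^*\co H^n(K;L)\to H^n(K_j;\rho^*L)$ is $r$-divisible.
\end{lemma}

\begin{proof}
Let $T_{e,1},\ldots,T_{e,r}$ be the punctured copies of $S^1\times S^{n-1}$ in the cell $e$. Let $a_s\in H^1(K_j)$ be the sum over all $e$ of the generator of $H^1(S^1)$ on $T_{e,s}$, extended by zero. The classes $a_1,\ldots,a_r$ are linearly independent; let $V$ be their span.

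Suppose $a\in V$ has non-zero $s$-th coordinate. The system $\rho^*L$ is trivial on $T=T_{e,s}$, so multiplication by $a$ maps $H^{n-1}(T,\partial T;\rho^*L)$ onto $H^n(T,\partial T;\rho^*L)$. Extension by zero commutes with this multiplication. Since $\rho$ maps $T$ with degree one onto a disk in $e$, the images of the groups $H^n(T_{e,s},\partial T_{e,s};\rho^*L)$, as $e$ varies, span the image of $\rho^*$.
\end{proof}

\begin{lemma}\label{lem:cup}
Let $A,A'$ be disjoint submanifolds of a closed manifold $W^{2n}$, and suppose $H^1(A)$ and $H^1(A')$ have dimension at most $h$. Let $u\in H^n(W;L)$ and $u'\in H^n(W;L')$. If $u|_{A^*}$ and $u'|_{A'^*}$ are $r$-divisible, and $r>3h+\dim H^2(W)$, then $u\smile u'=0$.
\end{lemma}

\begin{proof}
Put $Y=A^*\cap A'^*$, so that $\partial Y=\partial A\sqcup\partial A'$. By excision and the exact sequence of $(W,A\sqcup A')$,
$$\dim H^2(Y,\partial Y)\leq 2h+\dim H^2(W)<r-h.$$
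Let $V\subset H^1(A^*)$ and $V'\subset H^1(A'^*)$ be the subspaces given by divisibility. Since $r>h$, some non-zero $a\in V$ vanishes on $A'$. Lift it to $\hat a\in H^1(A^*,A')$. The classes $a'\in V'$ that vanish on $A$ form a space of dimension at least $r-h$. Choose lifts $\hat a'\in H^1(A'^*,A)$ depending linearly on $a'$. Restricting to $Y$, we get a linear map
$$a'\longmapsto \hat a\smile\hat a'\in H^2(Y,\partial Y).$$
By the estimate above, its kernel contains some $a'\neq0$.

Write $u|_{A^*}=a\smile b$ and $u'|_{A'^*}=a'\smile b'$. Then $u$ vanishes on $A'$, so it lifts to $\hat u\in H^n(W,A';L)$. The restriction of $\hat u$ to $(A^*,A')$ differs from $\hat a\smile b$ by the coboundary of a class in $H^{n-1}(A';L)$. After changing $\hat u$ by the coboundary of the same class, the two agree. Likewise $u'$ has a lift $\hat u'\in H^n(W,A;L')$ that restricts to $\hat a'\smile b'$. Under the excision isomorphism
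$$H^{2n}(W,A\sqcup A';L\otimes L')\cong H^{2n}(Y,\partial Y;L\otimes L'),$$
the class $\hat u\smile\hat u'$ goes to
$$\hat a\smile b\smile\hat a'\smile b'=\pm(\hat a\smile\hat a')\smile b\smile b'=0.$$
So $\hat u\smile\hat u'=0$, and hence $u\smile u'=0$.
\end{proof}

Now suppose $B_i^*\leq B_j$. Then $B_i^*$ and $B_j^*$ have disjoint isotopic copies $M$ and $M'$.

\emph{The closed case.} By duality, $H^2(W,M)\cong H_{2n-2}(K_i;F^w)$, where $F^w$ is the orientation system of $W$ over $F$. This group is zero if $n\geq3$, since $\dim K_i=n$. If $n=2$ it has dimension at most $m$, by \eqref{eq:top}. Hence $\dim H^1(M)\leq b_1+m$, and the same holds for $M'$. Take $u,u'$ from lemma \ref{lem:dual} (2). By lemma \ref{lem:div} their restrictions to $M^*$ and $M'^*$ are $r$-divisible. Lemma \ref{lem:cup} gives $u\smile u'=0$, a contradiction.

\emph{The local case.} The attaching spheres of $M$ and $M'$ form the Hopf link. Attach $n$-handles $E,E'$ to $D^{2n}$ along their attaching regions, with the product framings, and then a $2n$-cell, to obtain $W=S^n\times S^n$. Put $A=M\cup E$ and $A'=M'\cup E'$. Let $u,u'\in H^n(W)$ be dual to the core spheres of $D^{2n}\cup E$ and $D^{2n}\cup E'$. Then $u\smile u'\neq0$.

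The closure $R$ of the complement of $D^{2n}\cup E$ is a copy of $S^n\times D^n$. We have $A^*=M^*\cup R$, where $M^*$ is the complement in $D^{2n}$, and $A^*/R\simeq K_i$. Since $u$ vanishes on $R$, the class $u|_{A^*}$ is pulled back from $H^n(K_i)$. Every class in that group is $r$-divisible, by \eqref{eq:top} and lemma \ref{lem:div}. As $R$ is connected, $H^1(K_i)\to H^1(A^*)$ is injective, so $u|_{A^*}$ is $r$-divisible. Moreover
$$\dim H^1(A)\leq\dim H_{2n-2}(A^*)\leq\dim H_{2n-2}(R)+\dim H_{2n-2}(K_i)\leq2.$$
The same statements hold for $A'$ and $u'$. Since $\dim H^2(W)\leq2$ and $r=9$, this contradicts lemma \ref{lem:cup}. \qed

\subsection{Proof of part (3) of proposition \ref{prop}.}

This part rests on a homotopy-theoretic property of the spines.

\begin{lemma}\label{lem:rigid}
Let $i,j\geq1$ be distinct, let $L$ be a local system on $K$, and let $f\co K_i\to K_j$ be a map with $f^*\rho^*L\cong\rho^*L$. Then $f_*\co H_n(K_i;f^*\rho^*L)\to H_n(K_j;\rho^*L)$ is zero.
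\end{lemma}

\begin{proof}
Suppose $z'=f_*z\neq0$. By \eqref{eq:top}, the cellular cycle $\rho_*z'$ has a non-zero coefficient $v$ on some cell $e$, where $v$ lies in the fiber $L_e$. Let $C\subset K_j$ be the closure of the complement of the punctured copy of $\Sigma_j$ in $e$, so that $K_j/C\cong\Sigma_j$. The image of $z'$ in $H_n(K_j,C;\rho^*L)=H_n(\Sigma_j)\otimes L_e$ is $[\Sigma]\otimes v$.

The group $\pi_1\Sigma$ maps onto the free group on $c_1,\ldots,c_k$; for $n=2$ the map kills the dual curves. Using this map, and $\theta_j$ on each copy of $X_j$, we get a homomorphism $\pi_1\Sigma_j\to Q_j$. Let $\chi$ be the local system on $\Sigma_j$ given by the regular representation of $Q_j$, of rank $q=|Q_j|$. Pull it back to $K_j$. We estimate in two ways the rank of
$$\Phi\co H^1(K_j;\chi)\longrightarrow H_{n-1}(K_j;\rho^*L\otimes\chi),\qquad \Phi(a)=z'\frown a.$$

\emph{Step 1: the rank is at least $(k/2-1)q$.} Apply $\Phi$ to classes pulled back from $\Sigma_j$, and project to
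$$H_{n-1}(K_j,C;\rho^*L\otimes\chi)=H_{n-1}(\Sigma_j,\mathrm{pt};\chi)\otimes L_e.$$
The result is $a\mapsto([\Sigma]\frown a)\otimes v$. Since $n\geq2$, the group $H_{n-1}(\Sigma_j;\chi)$ injects into $H_{n-1}(\Sigma_j,\mathrm{pt};\chi)$. So the rank of $\Phi$ is at least that of the composite
$$H^1(\Sigma_j;\chi)\longrightarrow H^1(\Sigma;\chi)\cong H_{n-1}(\Sigma;\chi)\longrightarrow H_{n-1}(\Sigma_j;\chi),$$
where the middle map is Poincar\'e duality. The group $H^1(\Sigma;\chi)$ contains the first cohomology of the free group of rank $k$ with coefficients in $\chi$, so its dimension is at least $(k-1)q$. Since $\theta_j(x)$ has order at least $4$, each homology or cohomology group of a circle $c_s$ with coefficients in $\chi$ has dimension at most $q/4$. By the Mayer--Vietoris sequence, the cokernel of the first map and the kernel of the last map have dimension at most $kq/4$ each. This proves the lower bound.

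\emph{Step 2: the rank is at most $dq$.} We have $\Phi(a)=f_*(z\frown f^*a)$. The system $f^*\chi$ is trivial on every copy of $X_i$ in $K_i$, by lemma \ref{lem:groups}. So is $f^*\rho^*L$, by hypothesis. We may therefore compute the cap product with $z$ on the space $\overline K\simeq K_0\vee\bigvee S^{n-1}$ of \eqref{eq:collapse}. There every $n$-dimensional homology class comes from $K_0$. Hence the cap product factors through the first cohomology of $K_0$ with coefficients in a system of rank $q$. This group has dimension at most $dq$.

Since $k=2d+3$, the two bounds are incompatible.
\end{proof}

Suppose $B_i\leq B_j$ with $i\neq j$. In the local case, collapsing the attaching spheres gives a map $f\co K_i\to K_j$. It is non-zero on $H_n(\,\cdot\,;\Q)$, because the image of $P$ is a relative cycle whose boundary is the attaching sphere of $B_j$. This contradicts lemma \ref{lem:rigid}.

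In the closed case we get $f\co K_i\to K_j$ such that $\rho f$ and $\rho$ are homotopic as maps to $W$. By lemma \ref{lem:dual} (2) and duality there is a system $L$ of $F$-vector spaces with $H_n(W;L)\neq0$. The homotopy identifies $f^*\rho^*L$ with $\rho^*L$, and shows that the surjection $H_n(K_i;\rho^*L)\to H_n(W;L)$ factors through $f_*$. Again this contradicts lemma \ref{lem:rigid}. The proof of proposition \ref{prop} is complete. \qed

\section{Lagrangian classes and the existence of arbiters.}\label{sec:exist}

In this section $W$ is closed, and local systems are again arbitrary $\Z[\pi]$-modules. Call a submanifold $M$ \emph{displaceable} if $M\leq M^*$. The second half of the next lemma is the usual construction of an ultrafilter on an ordered set with involution, as in \cite{R}.

\begin{lemma}\label{lem:ultra}
If there is a submanifold $M$ with $M$ and $M^*$ both connected and displaceable, then $W$ has no arbiter. If there is no submanifold $M$, connected or not, with $M$ and $M^*$ both displaceable, then $W$ has an arbiter.
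\end{lemma}

\begin{proof}
In the first case $M\leq M^*\leq M$. Axioms (1) and (2) give $\Ar(M)=\Ar(M^*)$, contrary to (3).

In the second case, let $\mathcal C$ be a maximal family of submanifolds such that $C\not\leq C'^*$ for all $C,C'\in\mathcal C$. Suppose that neither $M$ nor $M^*$ belongs to $\mathcal C$. By maximality $C'\leq M\leq C^*$ for some $C\in\mathcal C\cup\{M\}$ and $C'\in\mathcal C\cup\{M^*\}$. We cannot have both $C,C'\in\mathcal C$, and the hypothesis excludes $C=M$, $C'=M^*$. If $C=M$ and $C'\in\mathcal C$, then $C'\leq M\leq M^*\leq C'^*$, which is impossible. The remaining case is symmetric.

So at least one of $M,M^*$ belongs to $\mathcal C$, and by the definition of $\mathcal C$ only one does. If $M\in\mathcal C$ and $M\leq M'$, then $M'^*\notin\mathcal C$, so $M'\in\mathcal C$. Thus the characteristic function of $\mathcal C$ is an arbiter.
\end{proof}

Now let $\dim W=2n$. For $u\in H^n(W;L)$, let $\langle u\rangle$ be the collection of all classes $\varphi_*u$, where $\varphi$ is a homomorphism from $L$ to any module. By naturality $\langle u\rangle^\perp=u^\perp$. So if $L$ is finitely presented, $u$ is Lagrangian exactly when $\langle u\rangle^\perp=\langle u\rangle$.

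\begin{lemma}\label{lem:realize}
(1) For each submanifold $M$ there are a finitely presented module $L$ and a class $u\in H^n(W;L)$ with $I(M)=\langle u\rangle$.

(2) Let $n\geq3$, let $L$ be finitely presented and let $u\in H^n(W;L)$. Then $\langle u\rangle=I(M)$ for a submanifold $M$ such that $M$ and $M^*$ are connected and are built from handles of index at most $n$.
\end{lemma}

\begin{proof}
(1) Triangulate $W$ with $M^*$ as a subcomplex, and let $L$ be the cokernel of
$$\partial\co C_{n+1}(W,M^*;\Z[\pi])\longrightarrow C_n(W,M^*;\Z[\pi]).$$
The projection to $L$ is a relative $n$-cocycle. The relative $n$-cocycles with values in $L'$ are exactly its composites with homomorphisms $L\to L'$. Let $u$ be its class in $H^n(W;L)$.

(2) Take a handle decomposition of $W$, ordered by index, with one $0$-handle and one $2n$-handle. Let $C_*$ be its chain complex over $\Z[\pi]$. Write $L$ as the cokernel of a map $\sigma\co P_1\to P_0$ of finitely generated free modules. Represent $u$ by a cocycle $C_n\to L$, and lift this to a map $\tau\co C_n\to P_0$.

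Introduce a cancelling pair of handles of indices $n-1,n$ for each basis element of $P_0$, and a cancelling pair of indices $n,n+1$ for each basis element of $P_1$. The boundary map in degree $n$ becomes
$$C_n\oplus P_0\oplus P_1\longrightarrow C_{n-1}\oplus P_0,\qquad (c,s,t)\longmapsto(\partial c,s).$$
Slide the $n$-handles belonging to $C_n$ and $P_1$ over those belonging to $P_0$, until they form a basis of the submodule $\{(c,\tau c+\sigma t,t)\}$. This is possible since the level on which they are attached has fundamental group $\pi$. Let $M^*$ be the union of these handles and all handles of index less than $n$. Its complement $M$ is built from the remaining handles turned upside down. So $M$ and $M^*$ are connected and have handles of index at most $n$.

A class $u'\in H^n(W;L')$ is represented by a cocycle $(c,s,t)\mapsto\xi(c)$. It vanishes on $M^*$ exactly when there are maps $\eta\co C_{n-1}\to L'$ and $\psi\co P_0\to L'$ with
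$$\xi(c)=\eta(\partial c)+\psi(\tau c+\sigma t)\quad\text{for all }c,t.$$
This says that $\psi$ descends to a map $\varphi\co L\to L'$ and that $u'=\varphi_*u$.
\end{proof}

The next lemma is van Kampen's argument \cite{vK} (see also \cite{FKT}), carried out over the group ring.

\begin{lemma}\label{lem:whitney}
Let $n\geq3$, and let $M\subset W$ be built from handles of index at most $n$. If $I(M)\subset I(M)^\perp$, then $M$ is displaceable.
\end{lemma}

\begin{proof}
$M$ is a regular neighborhood of an $n$-dimensional simplicial complex $J$, and it can be isotoped into any neighborhood of $J$. Let $J'$ be an ambiently isotopic copy of $J$ in general position. Then $J\cap J'$ consists of finitely many transverse intersections of open $n$-simplices. It suffices to make $J$ and $J'$ disjoint by moving each with an ambient isotopy.

Orient the simplices and lift them to the universal cover of $W$. Let $E$ be the free $\Z[\pi]$-module on the $n$-simplices of $J$. Let $z\in C_n(J;E)$ be the chain in which each simplex has the corresponding basis element as its coefficient. For an $(n-1)$-simplex $\tau$, let $z_\tau\in E$ be the coefficient of $\tau$ in $\partial z$. Let $L$ be the quotient of $E$ by the submodule generated by all the $z_\tau$. Then $z$ is a cycle with coefficients in $L$. Let $z'$ be the corresponding chain on $J'$.

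The intersection of the chains $z$ and $z'$ is an element
$$\lambda\in(E\otimes E\otimes\Z^w)_\pi.$$
This group of coinvariants is free abelian on the elements $\sigma\otimes g\sigma'$, where $\sigma$ and $\sigma'$ are $n$-simplices of $J$ and $J'$, and $g\in\pi$. The corresponding coordinate of $\lambda$ is the intersection number of the lifts $\tilde\sigma$ and $g\tilde\sigma'$. The image of $\lambda$ in $(L\otimes L\otimes\Z^w)_\pi$ is Poincar\'e dual to the product of two classes in $I(M)$, so it is zero. By right exactness, $\lambda$ is a sum of elements
$$\pm\,\sigma\otimes gz'_{\tau'}\qquad\text{and}\qquad\pm\,gz_\tau\otimes\sigma'.$$

A finger move of $\sigma$ across $\tau'$ tubes $\sigma$ into a small $n$-sphere linking $\tau'$. It is an ambient isotopy of $J$, and it creates one intersection of $\sigma$ with each $n$-simplex adjacent to $\tau'$. So it changes $\lambda$ by $\pm\,\sigma\otimes gz'_{\tau'}$. Both $g$ and the sign can be prescribed by the choice of the tube. Finger moves on $J'$ realize the elements of the second kind. Hence we can arrange that $\lambda=0$.

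The points of each set $\sigma\cap\sigma'$ now fall into pairs with the same group element and opposite signs. Since $n\geq3$, each pair has an embedded framed Whitney disk whose interior misses $J\cup J'$. The Whitney moves make $J$ and $J'$ disjoint.
\end{proof}

\subsection{Proof of theorem \ref{thm:exist}.}

Suppose $M$ and $M^*$ are both displaceable. Then $I(M)=I(M^*)=I(M)^\perp$ by lemma \ref{lem:dual}, so the class $u$ of lemma \ref{lem:realize} (1) is Lagrangian. Therefore, if there is no Lagrangian class, lemma \ref{lem:ultra} provides an arbiter. In that case some group $H^n(W;L)$ is non-zero, since otherwise the zero class would be Lagrangian. So theorem \ref{thm:closed} applies.

Now let $u$ be Lagrangian and $n\geq3$. Take $M$ from lemma \ref{lem:realize} (2). Then $I(M)=\langle u\rangle$ and $I(M^*)=\langle u\rangle^\perp=\langle u\rangle$. By lemma \ref{lem:whitney}, both $M$ and $M^*$ are displaceable. By lemma \ref{lem:ultra} there is no arbiter. \qed

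\subsection{Proof of corollary \ref{cor}.}\label{sec:cor}

(1) The dimension is even, say $2n$. Suppose $u\in H^n(W;L)$ is Lagrangian. Let $E$ be a local system of finite rank over a field $F$, with a non-degenerate symmetric or skew-symmetric pairing $E\otimes_F E\to F\otimes\Z^w$. We claim that the subspace
$$U=\{\varphi_*u\mid\varphi\co L\to E\}\subset H^n(W;E)$$
is its own annihilator under the $F$-valued intersection form. It is isotropic because $u\perp u$. Conversely, let $u'\in H^n(W;E)$ annihilate $U$. Every linear functional on $H^{2n}(W;L\otimes E)=(L\otimes E\otimes\Z^w)_\pi$ comes, by means of the pairing, from a homomorphism $L\to E$. So every functional kills $u\smile u'$. Thus $u\perp u'$, and $u'\in U$.

For $E=\Z/2$ the claim shows that $\dim H^n(W;\Z/2)$ is even, so the Euler characteristic is even. For $E={\mathbb R}$ and $W$ oriented it shows that the signature vanishes. Under either hypothesis of (1), therefore, there is no Lagrangian class, and theorem \ref{thm:exist} applies.

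(2) Manifolds of odd dimension $2n+1$ have no arbiter \cite{FK}. This also follows from lemma \ref{lem:ultra}, since the union of the handles of index at most $n$ and its complement are displaceable by general position. Even dimensions at least $6$ are covered by theorem \ref{thm:exist}. In dimension $4$, theorem \ref{thm:closed} applies unless $H^2(W;L)=0$ for all $L$. In that case $\pi_2W=H_2(W;\Z[\pi])=0$ by duality. Also $H^2(\pi;L)$ injects into $H^2(W;L)$, so $\pi$ has cohomological dimension at most one. A finitely generated group with this property is free \cite{St2}.

(3) The existence of a Lagrangian class depends only on the homotopy type. A simply connected closed manifold of even dimension at least $6$ with zero signature is an open book \cite{W,Q}, and so has no arbiter \cite{FK}. Here the signature is taken to be zero in dimensions not divisible by $4$. The converse is part (1). \qed

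\medskip

\noindent\textbf{Remarks.}

\textbf{1.} Local coefficients are needed in theorem \ref{thm:exist}. On an orientable surface of genus at least $2$, the flat symplectic plane bundle of a Fuchsian representation has non-zero twisted signature \cite{M}. So does the tensor product of two such bundles on a product of two such surfaces. By the claim in section \ref{sec:cor}, this product has $2^{\aleph_0}$ arbiters, although its ordinary intersection form is hyperbolic.

\textbf{2.} Lemma \ref{lem:whitney} uses the Whitney trick, and we do not know whether a $4$-manifold with a Lagrangian class can have an arbiter. We also make no claim about the Bing doubling axiom of \cite[Appendix A]{FK}, which relates arbiters to $4$-dimensional surgery. See \cite{O} for recent work on the associated disk embedding problem.

\end{document}
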